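# A short proof of the Buckley–Wigman theorem on nodal domains of toral eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckley and Wigman, extending work of Bourgain, found the asymptotic number of nodal domains of eigenfunctions with flat Fourier coefficients on the two-dimensional torus. We give a short proof under the same hypotheses. It averages one bounded functional, a truncated reciprocal area of the nodal domain containing a random point. It uses only textbook facts. In particular, it does not use the Donnelly–Fefferman bound, the Kac–Rice formula, or the theorems of Nazarov–Sodin and Kurlberg–Wigman.

## 1. Introduction

### The theorem

Write $e(t)=e^{2\pi it}$ and $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. For an integer $E\ge1$ that is a sum of two squares, put
$$\mathcal E=\{\xi\in\mathbb Z^2:|\xi|^2=E\},\qquad N=\#\mathcal E .$$
An *eigenfunction of energy $E$* is a function
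$$f(x)=\sum_{\xi\in\mathcal E}a_\xi\, e(\xi\cdot x),\qquad a_{-\xi}=\overline{a_\xi}.$$
Its *nodal domains* are the connected components of $\{f\neq0\}\subset\mathbb T^2$, and $\mathcal N_f$ is their number. We call $f$ *normalised* if $\sum|a_\xi|^2=1$. In that case
$$\mu_f=\sum_{\xi\in\mathcal E}|a_\xi|^2\,\delta_{\xi/\sqrt E}$$
is a symmetric probability measure on the unit circle.

For any symmetric probability measure $\mu$ on the unit circle, let $h_\mu$ be the centred stationary Gaussian field on $\mathbb R^2$ with covariance
$$\mathbb E\,h_\mu(y)h_\mu(y')=\int e(\theta\cdot(y-y'))\,d\mu(\theta).$$
Its sample paths are smooth and solve $\Delta u+4\pi^2u=0$. Let $\mathcal N(h_\mu;T)$ be the number of its nodal domains contained in the disc $\{|y|<T\}$. The *Nazarov–Sodin constant* is
$$c_{NS}(\mu)=\lim_{T\to\infty}\frac{\mathbb E\,\mathcal N(h_\mu;T)}{\pi T^2}. \tag{1}$$
The existence of this limit is reproved below.

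A nonempty subset of $\mathcal E$ is *minimally vanishing* if it has sum zero and no nonempty proper subset has sum zero. The set $\mathcal E$ *satisfies $I(\gamma,B)$* if, for each $3\le l\le B$, it has at most $N^{\gamma l}$ minimally vanishing subsets of size $l$.

**Theorem** (Buckley–Wigman [4, Theorems 1.3 and 1.6]). *Fix $0<\gamma<\frac12$ and a positive function $g$ with $g(t)=o(t^\delta)$ as $t\to\infty$ for every $\delta>0$. Let $f_n$ be normalised eigenfunctions of energies $E_n$ such that*

1. *$N_n\to\infty$;*
2. *$\mathcal E_n$ satisfies $I(\gamma,B_n)$, where $B_n\to\infty$;*
3. *the coefficients of $f_n$ satisfy $\max|a_\xi|^2\le g(N_n)/N_n$.*

*Then*
$$\frac{\mathcal N_{f_n}}{E_n}-c_{NS}(\mu_{f_n})\longrightarrow0. \tag{2}$$
*If in addition $\mu_{f_n}\to\mu$ weakly, then $\mathcal N_{f_n}/E_n\to c_{NS}(\mu)$.*

This includes the uniformity in the coefficients asserted in [4]. Indeed, for each $\varepsilon>0$ there is $K=K(\varepsilon,\gamma,g)$ such that
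$$|\mathcal N_f/E-c_{NS}(\mu_f)|<\varepsilon$$
whenever $N\ge K$, the set $\mathcal E$ satisfies $I(\gamma,K)$, and $f$ is normalised with $\max|a_\xi|^2\le g(N)/N$. Otherwise, counterexamples for $K=1,2,\dots$ would form a sequence violating (2).

### Earlier proofs

Bourgain [3] proved the asymptotic for equal coefficients and generic energies. The arithmetic hypothesis holds along a density-one sequence of energies [2, 3].

The proof in [4] develops Bourgain's method. It localises the count using the Donnelly–Fefferman bound on nodal length [5]. It then groups the frequencies into arcs, computes the joint moments of the sums over the arcs, and couples these sums with Gaussian variables by a quantitative Lévy inversion. It concludes with stability lemmas of Nazarov and Sodin [9], a Kac–Rice estimate, and two results of Kurlberg and Wigman [7]: a uniform rate in (1) and the continuity of $c_{NS}$. Sartori [11] extended this method to shrinking balls.

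The most economical later treatments I know of use weak convergence of random functions. Ingremeau [6] recast the results of [3, 4] as local weak limits. Romaniega and Sartori [10] used weak convergence and continuity of the nodal count for deterministic waves in $\mathbb R^m$. Sartori [12] used the same viewpoint for nodal length on the torus. These papers still obtain the Gaussian limit by Bourgain's method. Their asymptotics for nodal domains also need the Nazarov–Sodin theorem, together with bounds on nodal length or on the doubling index.

### What is new

The theorem is that of [4]; the contribution here is the proof. We replace the count of nodal domains in a large box by a weight $W_R$ attached to the single domain containing the origin. The steps then change as follows.

| Step | In [4] | Here |
|---|---|---|
| Stability | Quantitative $C^1$ estimates, Kac–Rice at the boundary of a box, a separate degenerate case | Continuity of the area and diameter of one domain (Lemmas 1 and 3) |
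| Large domains | Donnelly–Fefferman | A nonzero trigonometric polynomial of degree $d$ has at most $2d$ zeros (Lemma 2) |
| Gaussian limit | Arcs, joint moments, Lévy inversion, coupling | Moments of one real trigonometric sum (Lemmas 4 and 5) |
| Dependence of $c_{NS}$ on $\mu$ | Kurlberg–Wigman | Lemma 2 again, applied to a Gaussian eigenfunction |

The only auxiliary parameter passed between the steps is $R$.

Several ideas are borrowed. Treating the base point as random and computing moments is due to Bourgain [3]. The weak convergence viewpoint is that of [6, 10]. Nazarov and Sodin remark in [9, §1.1.3] that their constant is an expected reciprocal volume, as in the classical formula for the number of percolation clusters per site. The use of Sard's theorem in Lemma 3 is the usual parametric transversality argument; compare [8].

### Facts used without proof

We give $C(\mathbb R^2)$ the topology of locally uniform convergence and write $|D|$ for area.

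* **Faber–Krahn.** The first Dirichlet eigenvalue of a bounded open set $D\subset\mathbb R^2$ is at least $\pi j_0^2/|D|$, where $j_0=2.40\ldots$ is the first positive zero of the Bessel function $J_0$.
* **Sard.** The critical values of a smooth real function on an open subset of $\mathbb R^2$ form a null set.
* **Rellich–Kondrachov.** For an open square $Q$, the embedding $H^2(Q)\to C(\overline Q)$ is compact.
* **Weak convergence** [1]. We use the method of moments and the Cramér–Wold device. Tightness and convergence of finite-dimensional distributions imply convergence in law in $C(\mathbb R^2)$. A Borel map that is almost surely continuous at the limit preserves convergence in law (the mapping theorem).

## 2. The weight

For $u\in C(\mathbb R^2)$, let $D(u)$ be the component of $\{u\ne0\}$ containing the origin, with $D(u)=\varnothing$ if $u(0)=0$. For $0<R\le\infty$ define
$$W_R(u)=\frac1{|D(u)|}\Big(1-\frac{\operatorname{diam}D(u)}R\Big)_+$$
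if $D(u)$ is nonempty and bounded, and $W_R(u)=0$ otherwise. Then $W_R\uparrow W_\infty$ as $R\to\infty$.

Call $u$ *regular* if it is smooth, $u(0)\ne0$, and $u$ and $\nabla u$ have no common zero.

**Lemma 1.**

(a) *$W_R$ is a Borel function on $C(\mathbb R^2)$.*

(b) *If $\Delta u+4\pi^2u=0$, then $0\le W_R(u)\le3$.*

(c) *If $R<\infty$, then $W_R$ is continuous at every regular $u$.*

*Proof.* (a) Let $u_n\to u$, and write $D=D(u)$ and $D_n=D(u_n)$. Each point of $D$ is joined to $0$ by a compact path on which $u\neq0$, so it lies in $D_n$ for all large $n$. Hence, using Fatou's lemma for the areas,
$$\liminf|D_n|\ge|D|,\qquad \liminf\operatorname{diam}D_n\ge\operatorname{diam}D. \tag{3}$$
Thus the area and diameter of $D(u)$ are lower semicontinuous in $u$, and $W_R$ is Borel.

(b) If $D$ is nonempty and bounded, then $u|_D$ is a Dirichlet eigenfunction with eigenvalue $4\pi^2$. By Faber–Krahn, $|D|\ge j_0^2/(4\pi)>1/3$.

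(c) Let $u_n\to u$, where $u$ is regular and, say, $u(0)>0$. If $D$ is unbounded, (3) gives $W_R(u_n)=0=W_R(u)$ for large $n$.

Suppose $D$ is bounded. By the implicit function theorem, $\{u=0\}$ has area zero, so $|\overline D|=|D|$. By the same theorem, each $p\in\partial D$ has an open neighbourhood $V$ such that $V\cap\{u>0\}$ is connected and dense in $V\cap\{u\ge0\}$. This connected set meets $D$, so it lies in $D$. Therefore $u<0$ on $V\setminus\overline D$.

These neighbourhoods, together with $D$, cover the compact set $\overline D$. So for every small $\varepsilon>0$ we have $u<0$ on the compact set $\{y:\operatorname{dist}(y,D)=\varepsilon\}$. For large $n$, the function $u_n$ is negative on this set and positive at $0$. Hence
$$D_n\subset\{y:\operatorname{dist}(y,D)<\varepsilon\}.$$
Letting $\varepsilon\to0$ and using (3), we get $|D_n|\to|D|$ and $\operatorname{diam}D_n\to\operatorname{diam}D$. ∎

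## 3. The weight counts nodal domains

For an eigenfunction $f$ of energy $E$ and $x\in\mathbb T^2$, put
$$f_x(y)=f\big(x+y/\sqrt E\big),\qquad y\in\mathbb R^2 .$$
This function solves $\Delta u+4\pi^2u=0$.

**Lemma 2.** *For every eigenfunction $f$ of energy $E$, normalised or not, and every $0<R\le\sqrt E$,*
$$\frac{\mathcal N_f}E-\frac4R\;\le\;\int_{\mathbb T^2}W_R(f_x)\,dx\;\le\;\int_{\mathbb T^2}W_\infty(f_x)\,dx\;\le\;\frac{\mathcal N_f}E .$$

*Proof.* Put $L=\sqrt E$. For a nodal domain $D\subset\mathbb T^2$, let $\widetilde D$ be a component of its preimage in $\mathbb R^2$. These components are integer translates of each other, and each projects onto $D$. Put $d(D)=\operatorname{diam}\widetilde D\in(0,\infty]$.

If $\widetilde D$ is bounded, it projects injectively, since otherwise it would be invariant under a nonzero integer translation. In that case $|\widetilde D|=|D|$.

For $x\in D$, the set $D(f_x)$ is a translate of $L\widetilde D$. So, whether or not $\widetilde D$ is bounded,
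$$E\int_DW_\infty(f_x)\,dx\le1,\qquad E\int_DW_R(f_x)\,dx=\Big(1-\frac{L\,d(D)}R\Big)_+ .$$
Summing the first formula over $D$ gives the last inequality of the lemma, and the middle inequality is clear. Summing the second formula and using $L/R\ge1$ gives
$$\mathcal N_f\le E\int_{\mathbb T^2}W_R(f_x)\,dx+\frac LR\sum_D\min(1,d(D)). \tag{4}$$

Let $\ell_1(D)$ and $\ell_2(D)$ be the lengths of the projections of $D$ to the two coordinate circles. If both are less than $1$, the projections of $\widetilde D$ to the axes are intervals of these same lengths. Hence in all cases
$$\min(1,d(D))\le\ell_1(D)+\ell_2(D).$$

On a circle $\{x_j=t\}$, the function $f$ is a trigonometric polynomial of degree at most $L$. It either vanishes identically or has at most $2L$ zeros. So the circle meets at most $2L$ nodal domains. Integrating over $t$ gives $\sum_D\ell_j(D)\le2L$ for $j=1,2$. The last term of (4) is therefore at most $4E/R$. ∎

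**Lemma 3.** *Let $\mu$ be any symmetric probability measure on the unit circle.*

(a) *The limit (1) exists and equals $\mathbb E\,W_\infty(h_\mu)$.*

(b) *Almost surely, $h_\mu$ is regular.*

*Proof.* Write $h=h_\mu$.

(a) The function $y\mapsto W_R(h(y+\cdot))$ has integral $(1-\operatorname{diam}D/R)_+$ over each bounded nodal domain $D$, and vanishes outside these domains. Hence, for $0<R<T$,
$$\int_{|y|<T-R}W_R(h(y+\cdot))\,dy\le\mathcal N(h;T)\le\int_{|y|<T}W_\infty(h(y+\cdot))\,dy .$$
By stationarity,
$$\pi(T-R)^2\,\mathbb E\,W_R(h)\le\mathbb E\,\mathcal N(h;T)\le\pi T^2\,\mathbb E\,W_\infty(h).$$
Divide by $\pi T^2$, let $T\to\infty$, and then let $R\to\infty$ using monotone convergence.

(b) Each $h(p)$ is a standard normal variable, so $h(0)\neq0$ almost surely. Fix $p\in\mathbb R^2$, put $r(y)=\mathbb E\,h(y)h(p)$, and write
$$h=h(p)\,r+v.$$
The Gaussian field $v$ is uncorrelated with $h(p)$, hence independent of it.

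On the open set $U_p=\{r\ne0\}$ we have $h/r=h(p)+v/r$. If $h$ and $\nabla h$ have a common zero in $U_p$, then $-h(p)$ is a critical value of $v/r$. Conditionally on $v$, this has probability zero by Sard's theorem.

Finally, $U_p=p+U_0$ and $U_0$ is a neighbourhood of $0$. So the countably many sets $U_p$ with $p\in\mathbb Q^2$ cover the plane. ∎

## 4. The Gaussian limit

From now on the $f_n$ are as in the Theorem, and $\mu_n=\mu_{f_n}$. We often omit the index $n$. All asymptotic notation refers to $n\to\infty$ with the other parameters fixed.

A *relation of length $l$* is a tuple $(\xi_1,\dots,\xi_l)\in\mathcal E^l$ with sum zero. Call it *paired* if its entries are distinct and split into pairs $\{\xi,-\xi\}$. Put $\eta=\frac12-\gamma$, so that $0<\eta<\frac12$.

The condition $I(\gamma,B)$ concerns sets of distinct points, whereas moments also involve relations with repeated entries. The next lemma handles both kinds.

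**Lemma 4.** *For each fixed $l\ge1$, the number of relations of length $l$ that are not paired is $O(N^{l/2-\eta})$.*

*Proof.* There are no relations of length $1$. Let $l\ge2$, and take $n$ so large that $B_n\ge l$.

*Distinct entries.* The entries of such a relation can be partitioned into minimally vanishing sets. Those of size $2$ are the $N/2$ pairs $\{\xi,-\xi\}$. For $3\le k\le l$, there are at most $N^{\gamma k}\le N^{k/2-\eta}$ of size $k$. So there are $O(N^{l/2})$ relations with distinct entries, and $O(N^{l/2-\eta})$ of them are not paired.

*Repeated entries.* Consider the real function $P(x)=\sum_{\xi\in\mathcal E}e(\xi\cdot x)$. The number of relations with $\xi_1=\xi_2$ is
$$\int_{\mathbb T^2}P(2x)P(x)^{l-2}\,dx\le\|P\|_{l-1}^{l-1}\le\|P\|_l^{l-1}.$$
Here we used Hölder's inequality and the fact that $x\mapsto2x$ preserves measure on $\mathbb T^2$. So at most $\binom l2\|P\|_l^{l-1}$ relations have a repeated entry.

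For even $l$, the total number of relations is $\|P\|_l^l$. Thus
$$\|P\|_l^l\le O(N^{l/2})+\binom l2\|P\|_l^{l-1}.$$
Either $\|P\|_l\le l^2$, or the last term is at most half of the left side. In both cases $\|P\|_l=O(\sqrt N)$. The same bound follows for odd $l$ from $\|P\|_l\le\|P\|_{l+1}$. Hence only $O(N^{(l-1)/2})$ relations have a repeated entry. ∎

Let $F_n$ be the random function $(f_n)_x$, where $x$ is uniform on $\mathbb T^2$.

**Lemma 5.** *If $\mu_n\to\mu$ weakly, then both $F_n$ and $h_{\mu_n}$ converge in law to $h_\mu$ in $C(\mathbb R^2)$.*

*Proof. Tightness.* Let $u$ be $F_n$ or $h_{\mu_n}$. By Parseval's identity in the first case, and by the covariance formula in the second,
$$\mathbb E\,|\partial^\alpha u(y)|^2=\int|(2\pi\theta)^\alpha|^2\,d\mu_n(\theta)\le(2\pi)^{2|\alpha|}.$$
So on $Q_m=(-m,m)^2$ we have $\mathbb E\|u\|_{H^2(Q_m)}^2\le Cm^2$, with $C$ absolute. By Markov's inequality, with probability at least $1-\varepsilon$,
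$$\|u\|^2_{H^2(Q_m)}\le Cm^22^m/\varepsilon\quad\text{for all integers }m\ge1 .$$
By Rellich–Kondrachov and a diagonal argument, these bounds define a relatively compact subset of $C(\mathbb R^2)$.

*Finite-dimensional distributions.* Fix finitely many $t_j\in\mathbb R$ and $y_j\in\mathbb R^2$, and put $\varphi(\theta)=\sum_jt_j\,e(\theta\cdot y_j)$. The sums $\sum t_jh_{\mu_n}(y_j)$ and $\sum t_jh_\mu(y_j)$ are centred Gaussian variables, with respective variances
$$\sigma_n^2=\int|\varphi|^2\,d\mu_n,\qquad\sigma^2=\int|\varphi|^2\,d\mu .$$
Since $\sigma_n\to\sigma$, the Cramér–Wold device settles the case of $h_{\mu_n}$.

For $F_n$, the corresponding sum is
$$S=\sum_jt_jF_n(y_j)=\sum_{\xi\in\mathcal E}b_\xi\, e(\xi\cdot x),\qquad b_\xi=a_\xi\,\varphi(\xi/\sqrt E).$$
Its coefficients satisfy
$$b_{-\xi}=\overline{b_\xi},\qquad\sum|b_\xi|^2=\sigma_n^2,\qquad M:=\max|b_\xi|^2=O(g(N)/N).$$

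The moment $\mathbb E\,S^l$ is the sum of $b_{\xi_1}\cdots b_{\xi_l}$ over all relations of length $l$. By Lemma 4, the relations that are not paired contribute
$$O(N^{l/2-\eta}M^{l/2})=O(N^{-\eta}g(N)^{l/2})=o(1).$$
For odd $l$ there are no paired relations. For $l=2k$, each paired relation determines exactly one of the $(2k-1)!!$ perfect matchings of its positions. So the paired relations contribute
$$(2k-1)!!\sum_{\substack{\xi_1,\dots,\xi_k\in\mathcal E\\ \xi_i\ne\pm\xi_j\ (i\ne j)}}|b_{\xi_1}|^2\cdots|b_{\xi_k}|^2 .$$
Without the restriction $\xi_i\ne\pm\xi_j$, the sum would be $\sigma_n^{2k}$. The omitted terms total at most $2\binom k2M\sigma_n^{2k-2}=o(1)$.

Thus the odd moments of $S$ tend to $0$, and $\mathbb E\,S^{2k}\to(2k-1)!!\,\sigma^{2k}$. By the method of moments, $S$ converges in law to a centred Gaussian variable of variance $\sigma^2$ (the constant $0$ if $\sigma=0$). The Cramér–Wold device finishes the proof. ∎

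## 5. Proof of the Theorem

Suppose first that $\mu_n\to\mu$ weakly. Fix $0<R<\infty$ and put $w_R=\mathbb E\,W_R(h_\mu)$. By Lemmas 1 and 3(b), $W_R$ is almost surely continuous at $h_\mu$, and it takes values in $[0,3]$ on all the fields considered. So Lemma 5 and the mapping theorem give
$$\mathbb E\,W_R(F_n)\to w_R,\qquad\mathbb E\,W_R(h_{\mu_n})\to w_R. \tag{5}$$

Since $N_n\to\infty$, we have $\sqrt{E_n}\ge R$ for large $n$. Lemma 2 applied to $f_n$ then gives
$$0\le\frac{\mathcal N_{f_n}}{E_n}-\mathbb E\,W_R(F_n)\le\frac4R. \tag{6}$$

Next consider the random eigenfunction
$$G(x)=\sum_{\xi\in\mathcal E_n}|a_\xi|\,Z_\xi\, e(\xi\cdot x),$$
where the $Z_\xi$ are standard complex Gaussian variables, independent except that $Z_{-\xi}=\overline{Z_\xi}$. Lemma 2 applied to $G$ gives
$$0\le\int_{\mathbb T^2}\big(W_\infty(G_x)-W_R(G_x)\big)\,dx\le\frac4R .$$
For each fixed $x$, the centred Gaussian field $G_x$ has the covariance of $h_{\mu_n}$, and hence its law. Taking expectations and using Lemma 3(a), we obtain
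$$0\le c_{NS}(\mu_n)-\mathbb E\,W_R(h_{\mu_n})\le\frac4R. \tag{7}$$

By (5), (6) and (7), the sequences $\mathcal N_{f_n}/E_n$ and $c_{NS}(\mu_n)$ both have their lower and upper limits in $[w_R,\,w_R+4/R]$. As $R\to\infty$, we have $w_R\to c_{NS}(\mu)$ by Lemma 3(a) and monotone convergence. So both sequences converge to $c_{NS}(\mu)$. This proves the last assertion of the Theorem, and it proves (2) when $\mu_n$ converges.

In general, the symmetric probability measures on the circle form a weakly compact set. Every subsequence therefore has a further subsequence along which $\mu_n$ converges, and (2) holds along it. Hence (2) holds along the whole sequence. ∎
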